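# Symmetric subgroup schemes are fixed-point schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Song (quasi-split types) and Song (all types) proved that the dual ıcanonical basis spans the coordinate ring of a closed subgroup scheme of a Chevalley group scheme $\mathbf G$. Its geometric fibres in characteristic $\ne2$ are reduced and are the symmetric subgroups. We give a short proof of a stronger statement: this ring is the coordinate ring of the fixed-point scheme $\mathbf G^\theta$ over $\mathbb Z$. The earlier proof quotes Watanabe's stability theorem, which rests on case-by-case calculations. We prove the part of that theorem we need by a uniform norm estimate.

## 1. Introduction

### Setting

Fix an ıroot datum. This is a root datum $(Y,X,\{\alpha_i^\vee\},\{\alpha_i\})$ of finite type and a Satake diagram $(I=I_\bullet\sqcup I_\circ,\tau)$, with $\tau$ extended to an involution of the root datum. Let $w_\bullet$, $2\rho_\bullet$ and $2\rho_\bullet^\vee$ be the longest element and the sums of the positive roots and coroots of $I_\bullet$. Put $\theta=-w_\bullet\tau$, and write $\bar\chi$ for the class of $\chi\in X$ in $X_\imath=X/(1-\theta)X$.

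Let $U$ be the quantum group over $\mathbb Q(q)$, with the conventions of [Lu93]. Put $d_i=i\cdot i/2$, $q_i=q^{d_i}$, $K_i=K_{d_i\alpha_i^\vee}$ and $T_w=T''_{w,1}$. Let $U_\bullet$ be generated by the $E_j,F_j,K_j^{\pm1}$ with $j\in I_\bullet$. The ıquantum group $U^\imath$ is generated by $U_\bullet$, the $K_h$ with $\theta h=h$, and
$$B_i=F_i+\varsigma_iT_{w_\bullet}(E_{\tau i})K_i^{-1}\qquad(i\in I_\circ).$$
It satisfies $\Delta U^\imath\subset U^\imath\otimes U$. As in [BW18], the parameters $\varsigma_i\in\pm q^{\mathbb Z}$ satisfy $\varsigma_i=\varsigma_{\tau i}$ when $\langle\alpha_i^\vee,\theta\alpha_i\rangle=0$, and
$$\varsigma_i\varsigma_{\tau i}=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}\,q_i^{-\langle\alpha_i^\vee,\,2\rho_\bullet+w_\bullet\alpha_{\tau i}\rangle}.\tag{1}$$
Write $\varsigma_i=\pm q^{c_i}$. We assume
$$c_i+d_i>0\quad\text{whenever }\tau i\neq i.\tag{P}$$
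Such parameters always exist, and every choice allowed in [So25] satisfies (P); see Section 5.

Let $\dot U_{\mathbb Z}$ and $\dot U^\imath_{\mathbb Z}$ be the specializations at $q=1$ of the modified integral forms. They have the canonical basis $\dot{\mathrm B}$ and the ıcanonical basis $\dot{\mathrm B}^\imath$. Let $O$ and $O^\imath$ be the $\mathbb Z$-spans of the dual bases $\{b^*\}$. Then $\mathbf G=\operatorname{Spec}O$ is the Chevalley group scheme. The restriction map is
$$r:O\to\operatorname{Hom}(\dot U^\imath_{\mathbb Z},\mathbb Z),\qquad r(\varphi)(a)=\sum_{\chi\in X}\varphi(a1_\chi).$$

The datum defines an involution $\theta$ of $\mathbf G$, recalled in Section 2. Its fixed-point scheme $\mathbf G^\theta$ is the closed subgroup scheme with ideal
$$J=(\varphi-\theta^*\varphi:\varphi\in O).$$

**Theorem.** *The map $r$ has image $O^\imath$ and kernel $J$. Thus $O^\imath\cong\mathbb Z[\mathbf G^\theta]$. Moreover:*

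1. *$O^\imath$ is a commutative Hopf algebra, and $r:O\to O^\imath$ is a surjection of Hopf algebras.*
2. *$\mathbf G^\imath=\operatorname{Spec}O^\imath$ is a closed subgroup scheme of $\mathbf G$, and $\mathbf G^\imath(A)=\mathbf G(A)^\theta$ for every commutative ring $A$.*
3. *$O^\imath\otimes A$ is reduced for every integral domain $A$ of characteristic $\ne2$.*
4. *If $k$ is algebraically closed of characteristic $\ne2$, then $\mathbf G^\imath(k)$ is the symmetric subgroup $K_k=\mathbf G(k)^\theta$, and $O^\imath\otimes k$ is its coordinate ring.*

### Previous results

Statements 1–4 are the main theorem of Song [So25], who obtains the equality in 2 for domains of characteristic $\ne 2$. The quasi-split case is due to Bao and Song [BS22], and the extension to all types was noted in [BS24]. To my knowledge theirs is the only proof in the literature. It has four parts.

- Finiteness lemmas give completed algebras, in which $\ker r$ is shown to be a Hopf ideal.
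- Surjectivity comes from an integral parabolic projection [BW18, Corollary 6.20].
- Reducedness uses the compatibility of that projection with coproducts, a torsion lemma, Frobenius powers and Cartier's theorem.
- The fibres are identified by comparing Lie algebras and applying Vust's theorem on the components of $K_k$.

The proof depends on the strong stability of ıcanonical bases. Watanabe proved this by calculating in each type of real rank one [Wa1] and then reducing to those types [Wa2]. He also used it to describe the $\mathbb Q(q)$-version of $O^\imath$ by matrix coefficients [Wa3].

Smoothness of fixed-point schemes when $2$ is invertible is classical [Ed92]. Hayashi [Ha21] used it to study symmetric subgroups over $\mathbb Z[1/2]$.

### What is new

First, one normal form modulo $J$ (Lemma 3) computes both the kernel and the image of $r$. The Hopf structure and the description of the points follow at once, and reducedness is a short local computation. This replaces the four parts above. It also gives $\mathbf G^\imath=\mathbf G^\theta$ at the prime $2$, and hence the flatness of $\mathbf G^\theta$ over $\mathbb Z$, which [So25] does not prove.

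Second, we do not quote the stability theorem. Stability up to sign suffices, and Section 4 proves it without classification. A reader who grants the stability theorem, as [So25] does, can stop after Section 3.

No result of [BS22, So25, Wa1, Wa2, Wa3] is used.

## 2. Background

For $\lambda\in X^+$, let $L(\lambda)$ be the simple $U$-module and $V(\lambda)$ its integral form at $q=1$. For $\chi\in W\lambda$, let $v_\chi$ be the canonical basis vector of weight $\chi$. It generates $V(\lambda)$ over $\dot U_{\mathbb Z}$. Put
$$v_{\lambda,\mu}=v_{w_\bullet\lambda}\otimes v_\mu\qquad(\lambda,\mu\in X^+).$$
Write $G=\mathbf G(\mathbb C)$, with maximal torus $T$, Lie algebra $\mathfrak g$ and Chevalley generators $e_i,f_i$. "Invariant" means that an algebra acts through the counit $\varepsilon$.

### Quoted results

Besides textbook facts about quantum groups, we use the following results. They belong to the construction of the objects in the theorem.

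**(Q1)** [Lu09] The ring $O$ is a commutative Hopf algebra. For algebraically closed $k$, the ring $O\otimes k$ is the coordinate ring of the connected reductive group with the given root datum. Over $\mathbb C$, the matrix coefficient $g\mapsto\xi(gv)$ corresponds to the linear form $a\mapsto\xi(av)$. Thus $O$ consists of the elements of $\mathbb C[G]$ that are integer-valued on $\dot U_{\mathbb Z}$.

**(Q2)** [Lu93, 25.2.1] Let $\lambda,\mu\in X^+$ and $\chi=\mu-\lambda$. The elements of $\dot{\mathrm B}\cap\dot U1_\chi$ that do not kill $v_{-\lambda}\otimes v_\mu$ map bijectively onto an integral basis of the tensor product. A given element does not kill this vector when $\lambda,\mu$ are sufficiently dominant.

**(Q3)** (Letzter, Kolb [Ko14, Proposition 6.2]) Put $B_j=F_j$ for $j\in I_\bullet$. If a set of monomials $F_{\mathbf i}=F_{i_1}\cdots F_{i_n}$ is a basis of $U^-$, then the corresponding $B_{\mathbf i}$ generate $U^\imath$ as a right module over the algebra generated by $U_\bullet^+$ and the $K_h$ with $\theta h=h$.

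**(Q4)** [BW18, Theorems E and G, and Section 6] The integral form of $L(\lambda)\otimes L(\mu)$ has an ıcanonical basis, which contains $v_{\lambda,\mu}$. It agrees with the tensor product of the canonical bases modulo $q^{-1}\mathbb Z[q^{-1}]$. This basis and $\dot{\mathrm B}^\imath$ are fixed by compatible bar involutions. Hence, for $b\in\dot{\mathrm B}^\imath$, the ıcanonical coordinates of $bv_{\lambda,\mu}$ are Laurent polynomials invariant under $q\mapsto q^{-1}$.

Each $b$ lies in some $\dot U^\imath1_\zeta$, and each $\zeta\in X_\imath$ has the form $\overline{w_\bullet\lambda+\mu}$. For such $\lambda,\mu$, any finitely many elements of $\dot{\mathrm B}^\imath\cap\dot U^\imath1_\zeta$ send $v_{\lambda+\tau\nu,\mu+\nu}$ to distinct ıcanonical basis vectors once $\nu$ is sufficiently dominant. This is the asymptotic property that defines $\dot{\mathrm B}^\imath$.

**(Q5)** [BW18, Proposition B and Section 6] The anti-involution of $U$ given by
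$$K_h^*=K_h,\qquad F_i^*=q_i^{-1}E_iK_i^{-1}$$
preserves $U^\imath$. For $\nu\in X^+$ there is a $U^\imath$-invariant linear form on $Uv_{\tau\nu,\nu}$ with value $1$ at $v_{\tau\nu,\nu}$. It is the map $\pi_{0,0,\nu}$ of Bao and Wang's projective system.

### The involution

Let $n$ be the Tits lift of $w_\bullet$, formed from the elements $\exp(e_j)\exp(-f_j)\exp(e_j)$. Then $T_{w_\bullet}$ specializes to $\operatorname{Ad}n$. Let $\omega$ be the Chevalley involution, with $\omega(e_i)=-f_i$, and let $\tau$ act as a pinned automorphism. Define $s$ in the adjoint torus by $\alpha_i(s)=-\varsigma_i(1)$ for $i\in I_\circ$ and $\alpha_j(s)=1$ for $j\in I_\bullet$. The automorphism considered in [So25] is
$$\theta=\operatorname{Ad}(n)\circ\tau\circ\omega\circ\operatorname{Ad}(s).$$
Each factor preserves $\dot U_{\mathbb Z}$, so $\theta$ is defined over $\mathbb Z$ by (Q1). It acts on $X$ by $-w_\bullet\tau$.

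The Tits lift satisfies the standard identities
$$\omega(n)=\tau(n)=n,\qquad n^2=(2\rho_\bullet^\vee)(-1),\qquad \operatorname{Ad}(n)e_j=-f_{\tau j}\quad(j\in I_\bullet).$$
So $\theta^2$ is trivial on $T$ and multiplies $e_i$ by $\alpha_i(s)\alpha_{\tau i}(s)(-1)^{\langle2\rho^\vee_\bullet,\alpha_i\rangle}$, which is $1$ by (1). Thus $\theta^2=1$.

For $j\in I_\bullet$, the involution $\theta$ fixes $e_j$ and $f_j$. For $i\in I_\circ$, the element $B_i$ specializes to $f_i+\theta f_i$. Hence, for every $i\in I$, the specialization $y_i$ of $B_i$ lies in $\mathfrak g^\theta\cap(f_i+\mathfrak n^+)$.

## 3. Proof of the theorem

We use the following weak form of stability, proved in Section 4.

**Proposition 1.** *Let $\lambda,\mu\in X^+$. Each vector $bv_{\lambda,\mu}$, with $b\in\dot{\mathrm B}^\imath$, is zero or, up to sign, an ıcanonical basis vector. No basis vector arises in this way from two different $b$.*

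The first lemma is the usual triangularity argument. Here $\mathbf i$ denotes a word in $I$ and $\mathbf j$ a word in $I_\bullet$.

**Lemma 2.** *(a) The specializations of the elements $B_{\mathbf i}E_{\mathbf j}1_\zeta$ span $\dot U^\imath_{\mathbb C}$.*

*(b) In $V(\lambda)_{\mathbb C}\otimes V(\mu)_{\mathbb C}$ we have $\dot U^\imath_{\mathbb C}v_{\lambda,\mu}=U(\mathfrak g)v_{\lambda,\mu}$.*

*Proof.* Since $y_i\in f_i+\mathfrak n^+$,
$$y_{\mathbf i}\in f_{\mathbf i}+\sum_{|\mathbf i'|<|\mathbf i|}f_{\mathbf i'}\,U(\mathfrak b^+).\tag{2}$$

(a) Choose words for which the $f_{\mathbf i}$ and the $e_{\mathbf j}$ are bases of $U(\mathfrak n^-)$ and $U(\mathfrak n_\bullet^+)$. The same words give bases of $U^-$ and $U_\bullet^+$. By (Q3), the integral elements $B_{\mathbf i}E_{\mathbf j}1_\zeta$ span $\dot U^\imath1_\zeta$ over $\mathbb Q(q)$. They are linearly independent at $q=1$: apply them to $1_\chi$, where $\bar\chi=\zeta$, and use (2).

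Expand an integral element in these monomials. If some coefficient had a pole at $q=1$, then clearing the poles with the least power of $q-1$ and setting $q=1$ would give a nontrivial relation. So the expansion specializes.

(b) Positive root vectors outside $\mathfrak n_\bullet^+$ kill $v=v_{\lambda,\mu}$, because $w_\bullet$ permutes their roots. So $N=U(\mathfrak n_\bullet^+)v$ equals $U(\mathfrak b^+)v$. By (2) and induction on length,
$$U(\mathfrak g)v=\sum_{\mathbf i}f_{\mathbf i}N=\sum_{\mathbf i}y_{\mathbf i}N.\qquad\square$$

Let $O_\chi\subset O$ consist of the functions with $\varphi(gt)=\chi(t)\varphi(g)$ for $t\in T$. It is spanned by the $b^*$ with $b\in\dot{\mathrm B}\cap\dot U1_\chi$. The groups $O[\zeta]=\bigoplus_{\bar\chi=\zeta}O_\chi$ form an $X_\imath$-grading of the ring $O$. This grading is preserved by $\theta^*$, so $J$ is homogeneous.

For $\chi\in W\lambda$, let $C(\chi)$ be the group of functions $g\mapsto\xi(gv_\chi)$ with $\xi\in\operatorname{Hom}(V(\lambda),\mathbb Z)$. Since $v_\chi$ generates $V(\lambda)$, these are exactly the elements of $O$ that are matrix coefficients of an extremal vector of weight $\chi$ in a simple $G$-module. Twisting that module by $\theta$ gives
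$$\theta^*C(\chi)=C(\theta\chi).\tag{3}$$
Let $C_{\lambda,\mu}=C(w_\bullet\lambda)C(\mu)$, the span of the products. It consists of the functions $g\mapsto\xi(gv_{\lambda,\mu})$ with $\xi\in\operatorname{Hom}(V(\lambda)\otimes V(\mu),\mathbb Z)$.

**Lemma 3.** *Every $\varphi\in O[\zeta]$ is congruent modulo $J$ to an element of some $C_{\lambda,\mu}$.*

*Proof.* For $\nu\in X$, let $\xi$ be the coordinate of $v_\nu$ in the canonical basis. The function
$$\eta_\nu(g)=\xi\big(\theta(g)^{-1}g\,v_\nu\big)$$
lies in $O_{\nu-\theta\nu}$ and equals $1$ on the scheme $\mathbf G^\theta$. Multiplying the weight components of $\varphi$ by suitable $\eta_\nu$, we may therefore assume that $\varphi$ lies in a single $O_\chi$.

By (Q2), we then have $\varphi\in C(-\lambda)C(\mu)$ for sufficiently dominant $\lambda,\mu$ with $\mu-\lambda=\chi$. Write $\varphi$ as a sum of products and apply $\theta^*$ to each first factor. This does not change its class modulo $J$. By (3), the result lies in $C(-\theta\lambda)C(\mu)=C_{\tau\lambda,\mu}$. $\square$

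**Proof of the theorem.**

*Step 1: $r(J)=0$.* Let $\mathfrak g$ act on $\mathbb C[G]$ by left-invariant derivations. If $\varphi_\zeta$ is the component of $\varphi$ in $O[\zeta]$, then
$$r(\varphi)(B_{\mathbf i}E_{\mathbf j}1_\zeta)=(y_{\mathbf i}e_{\mathbf j}\cdot\varphi_\zeta)(1).$$
Derivations from $\mathfrak g^\theta$ commute with $\theta^*$, so they preserve $J_{\mathbb C}$. This ideal is homogeneous and vanishes at $1$. The claim follows from Lemma 2(a).

*Step 2: $r$ maps $C_{\lambda,\mu}$ isomorphically onto the span of $\{b^*:b\in\dot{\mathrm B}^\imath,\ bv_{\lambda,\mu}\ne0\}$.* For $\varphi(g)=\xi(gv_{\lambda,\mu})$ we have $r(\varphi)(b)=\xi(bv_{\lambda,\mu})$. By Proposition 1, the nonzero $bv_{\lambda,\mu}$ form part of a $\mathbb Z$-basis of $V(\lambda)\otimes V(\mu)$. So there are finitely many of them, and $\xi$ can take arbitrary integer values on them. This gives the image.

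If $r(\varphi)=0$, then $\xi$ vanishes on $U(\mathfrak g)v_{\lambda,\mu}$ by Lemma 2(b). As $G$ is connected, $\varphi=0$.

*Step 3: image and kernel.* By Lemma 3 and Step 1, $r(O)=\sum r(C_{\lambda,\mu})$. By Step 2 this sum is $O^\imath$, since (Q4) shows that no $b$ kills every $v_{\lambda,\mu}$.

Suppose $r(\varphi)=0$. As $r(O[\zeta])$ is supported on $\dot U^\imath_{\mathbb Z}1_\zeta$, we may assume $\varphi\in O[\zeta]$. Choose $\varphi'\in C_{\lambda,\mu}$ congruent to $\varphi$. Then $r(\varphi')=0$, so $\varphi'=0$ and $\varphi\in J$.

Hence $O^\imath\cong O/J$. Statements 1 and 2 follow, because $\mathbf G^\theta$ is a closed subgroup scheme. The Hopf structure is determined by $r$, so it is the one in [So25].

*Step 4: reducedness.* Let $k$ be algebraically closed of characteristic $\ne2$, and let $g\in\mathbf G(k)^\theta$. The maximal ideal of $g$ is the sum of its two $\theta^*$-eigenspaces. So the smooth variety $\mathbf G_k$ has local parameters $s_1,\dots,s_l,t_1,\dots,t_m$ at $g$ with $\theta^*s_i=s_i$ and $\theta^*t_i=-t_i$.

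In the completed local ring $k[[s,t]]$, the ideal generated by $J$ is $(t_1,\dots,t_m)$. Thus the local ring of $\mathbf G^\theta_k$ at $g$ embeds in $k[[s]]$. Hence $O^\imath\otimes k$ is reduced, which proves 4.

For 3, take $k$ to be an algebraic closure of the fraction field of $A$. Since $O^\imath$ is free over $\mathbb Z$, the ring $O^\imath\otimes A$ embeds in $O^\imath\otimes k$. $\square$

## 4. Proof of Proposition 1

The reduction of stability to the behaviour of an invariant vector at $q=\infty$, tested by Kashiwara operators, is Watanabe's idea [Wa1, Wa2]. The uniform estimate in Lemma 4 replaces his rank-one calculations. The maps in Lemma 5 are modelled on [Lu93, Chapter 25], [BW18] and [Wa1]. The last step adapts Lusztig's characterization of signed canonical bases.

### Degrees

Order $\mathbb Q(q)$ by the sign as $q\to+\infty$. Let $\deg$ be the degree of a rational function, with $\deg0=-\infty$, and put $\mathfrak m=\{c:\deg c<0\}$.

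Each $L(\lambda)$ has a symmetric form with $(v_\lambda,v_\lambda)=1$ and $(ax,x')=(x,a^*x')$. Tensor products carry the product form, which has the same adjointness property. The canonical bases, and therefore their tensor products and the ıcanonical bases, are orthonormal modulo $\mathfrak m$ [Lu93, 19.1.2, 19.3.3].

So the forms are positive definite, and
$$\deg x:=\tfrac12\deg(x,x)$$
is the largest degree of a coordinate of $x$ in any of these bases. The degree of an orthogonal sum is the largest degree of a summand.

Fix $i\in I$. If $E_iu=0$ and $K_iu=q_i^mu$, then for $1\le n\le m$,
$$F_iF_i^{(n-1)}u=[n]_iF_i^{(n)}u,\qquad F_i^*F_i^{(n)}u=q_i^{2n-m-1}[m-n+1]_iF_i^{(n-1)}u .$$
Both scalars have degree $(n-1)d_i$. By adjointness,
$$\deg F_i^{(n)}u=\deg u\qquad(0\le n\le m).\tag{4}$$
Every vector is an orthogonal sum $x=\sum_{n\ge0}x^{[n]}$ with $x^{[n]}\in F_i^n\ker E_i$. The formulas above give
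$$\begin{aligned}\deg F_ix^{[n]}&\le\deg x^{[n]}+nd_i&&(n\ge0),\\ \deg F_i^*x^{[n]}&=\deg x^{[n]}+(n-1)d_i&&(n\ge1).\end{aligned}\tag{5}$$
In particular,
$$\deg F_ix\le\max(\deg x,\ d_i+\deg F_i^*x).\tag{6}$$

### Invariant vectors

**Lemma 4.** *If $z\in L(\sigma)$ is $U^\imath$-invariant and $(z,v_\sigma)=1$, then $\deg(z-v_\sigma)<0$.*

*Proof.* Rescale $z$ to have degree $0$. It suffices to show that $\deg z^{[n]}<0$ for every $i\in I$ and $n\ge1$. Indeed, by (4) all Kashiwara operators $\tilde E_i$ then kill $z$ at $q=\infty$. Each $\tilde E_i$ is injective on the crystal elements it does not kill, and only $v_\sigma$ is killed by all of them [Ka91]. So at $q=\infty$ the vector $z$ is a nonzero multiple of $v_\sigma$, as required.

*Case 1: $i\in I_\bullet$.* Here $E_iz=0$, so $z=z^{[0]}$.

*Case 2: $i\in I_\circ$, $\tau i=i$, and $i$ has no neighbour in $I_\bullet$.* By (1), $\varsigma_i=\pm q_i^{-1}$, so $B_i=F_i\pm F_i^*$. The equation $B_iz=0$ gives $z^{[1]}=0$ and $F_i^*z^{[n+1]}=\mp F_iz^{[n-1]}$ for $n\geq1$. By (5),
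$$\deg z^{[n+1]}\le\deg z^{[n-1]}-d_i<0 .$$

*Case 3: all other $i\in I_\circ$.* This set of nodes is stable under $\tau$. Write
$$2\rho_\bullet+w_\bullet\alpha_{\tau i}=\alpha_{\tau i}+\sum_{j\in I_\bullet}m_j\alpha_j .$$
Here $m_j\ge0$, and $m_j\ge2$ if $j$ is adjacent to $\tau i$, since both terms on the left contribute. So this weight pairs nonpositively with $\alpha_i^\vee$. By (1) and (P),
$$c_i+c_{\tau i}\ge0,\qquad c_i+d_i>0.\tag{7}$$

The vector $z$ is fixed by $T_{w_\bullet}$, and by $K_h$ for $h=\alpha_i^\vee-w_\bullet\alpha_{\tau i}^\vee$. Hence $B_iz=0$ can be written
$$F_iz=-q_i\varsigma_i\,T_{w_\bullet}(F_{\tau i}^*z).$$

Each weight component $z_\chi$ is $U_\bullet$-invariant, so $F_{\tau i}^*z_\chi$ is killed by all $F_j$ with $j\in I_\bullet$. The operator $T_{w_\bullet}$ preserves the degree of such a lowest weight vector. To see this, follow a reduced expression. Each $T_j$ is applied to an extremal vector $x$ at the bottom of a $j$-string, and sends it to the top $E_j^{(m)}x$ of that string [Lu93, 5.2.2]. By (4), the degree is unchanged.

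Put $a_i(\chi)=\deg F_i^*z_\chi$ and $\beta_i=\alpha_i+w_\bullet\alpha_{\tau i}$. Comparing weight components gives
$$\deg F_iz_{\chi+\beta_i}=c_i+d_i+a_{\tau i}(\chi).\tag{8}$$
By (6), the left side is at most $\max(0,\ d_i+a_i(\chi+\beta_i))$. Therefore
$$c_i+d_i+a_{\tau i}(\chi)>0\quad\Longrightarrow\quad a_i(\chi+\beta_i)\ge c_i+a_{\tau i}(\chi).$$

Suppose $a_{\tau i}(\chi)\ge0$. By (7), we can apply this implication first to $i$ and then to $\tau i$. We obtain
$$a_i(\chi+\beta_i)\ge c_i,\qquad a_{\tau i}(\chi+\beta_i+\beta_{\tau i})\ge c_i+c_{\tau i}\ge0 .$$
Iterating gives infinitely many nonzero weight components of $z$, which is impossible. So $\deg F_i^*z<0$ for every $i$ in Case 3, and (5) finishes the proof. $\square$

### Contraction

Call a linear map $\pi$ *short* if there is $c\in1+\mathfrak m$ with $(\pi x,\pi x)\le c\,(x,x)$ for all $x$. Composites of short maps are short. So are tensor products of a short map with an identity map, as one sees from an orthogonal basis of the other factor. If a map $\iota$ multiplies the form by $c\in1+\mathfrak m$, then its adjoint $\iota^*$ is short, because $c^{-1}\iota\iota^*$ is an orthogonal projection.

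**Lemma 5.** *For $\lambda,\mu,\nu\in X^+$ there is a short $U^\imath$-linear map*
$$\pi:L(\lambda+\tau\nu)\otimes L(\mu+\nu)\to L(\lambda)\otimes L(\mu),\qquad v_{\lambda+\tau\nu,\mu+\nu}\mapsto v_{\lambda,\mu}.$$

*Proof.* Put $v=v_{\tau\nu,\nu}$. Its weight $\sigma=\nu-\theta\nu$ vanishes on the coroots of $I_\bullet$. Thus $N=U_\bullet v_{\tau\nu}\otimes U_\bullet v_\nu$ is a tensor product of two mutually dual simple $U_\bullet$-modules. It is generated by $v$, the product of a lowest and a highest vector.

By [Lu93, 25.1.4], there is a unique $U_\bullet$-invariant linear form on $N$ with value $1$ at $v$, and its values on the other products of canonical basis vectors lie in $\mathfrak m$. Write this form as $(u,\cdot)$ with $u\in N$. Then $u$ is $U_\bullet$-invariant of weight $\sigma$, with $(u,v)=1$ and $(u,u)\in1+\mathfrak m$.

For weight reasons the $E_i$ with $i\in I_\circ$ kill $N$, so $u$ is a highest weight vector. Let
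$$\iota:L(\sigma)\to L(\tau\nu)\otimes L(\nu)$$
be the $U$-linear map with $\iota v_\sigma=u$. It multiplies the form by $(u,u)$. So $\iota^*$ is $U$-linear and short, and $\iota^*v=v_\sigma$.

The form in (Q5) restricts to $(u,\cdot)$ on $N$, so it is nonzero at $u$. Composing it with $\iota$ and rescaling gives a $U^\imath$-invariant form $\delta=(z,\cdot)$ on $L(\sigma)$ with $\delta(v_\sigma)=1$. The vector $z$ is invariant, because $U^\imath$ is stable under $*$. By Lemma 4, $(z,z)\in1+\mathfrak m$. So $\delta$ is short by the Cauchy–Schwarz inequality.

Write $\kappa$ for any of the $U$-linear embeddings $L(\alpha+\beta)\to L(\alpha)\otimes L(\beta)$ with $v_{\alpha+\beta}\mapsto v_\alpha\otimes v_\beta$. These are isometric and send $v_{w(\alpha+\beta)}$ to $v_{w\alpha}\otimes v_{w\beta}$. Since $w_\bullet\sigma=\sigma$, we have short maps acting as follows:
$$\begin{aligned}
v_{\lambda+\tau\nu,\mu+\nu}
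&\xrightarrow{\ \kappa\otimes\kappa\ }v_{w_\bullet\lambda}\otimes v\otimes v_\mu
\xrightarrow{\ 1\otimes\iota^*\otimes1\ }v_{w_\bullet\lambda}\otimes v_\sigma\otimes v_\mu\\
&\xrightarrow{\ \kappa^*\otimes1\ }v_{w_\bullet(\lambda+\sigma)}\otimes v_\mu
\xrightarrow{\ \kappa\otimes1\ }v_\sigma\otimes v_{\lambda,\mu}
\xrightarrow{\ \delta\otimes1\ }v_{\lambda,\mu}.
\end{aligned}$$
The first four are $U$-linear. The last is $U^\imath$-linear, because $\Delta U^\imath\subset U^\imath\otimes U$. Let $\pi$ be the composite. $\square$

**Proof of Proposition 1.** Put $\zeta=\overline{w_\bullet\lambda+\mu}$. Basis elements outside $\dot U^\imath1_\zeta$ kill $v_{\lambda,\mu}$. Let $b\in\dot{\mathrm B}^\imath\cap\dot U^\imath1_\zeta$. By (Q4), choose $\nu$ so that $x=bv_{\lambda+\tau\nu,\mu+\nu}$ is an ıcanonical basis vector.

By Lemma 5, the squared norm of $bv_{\lambda,\mu}=\pi x$ is bounded by an element of $1+\mathfrak m$. Its ıcanonical coordinates are therefore bar-invariant Laurent polynomials of degree $\le0$, that is, integers. Letting $q\to\infty$ shows that their squares sum to at most $1$. This proves the first assertion.

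Suppose $b\ne b'$ and $bv_{\lambda,\mu}=\pm b'v_{\lambda,\mu}\ne0$. Choose $\nu$ so that the corresponding vectors $x,x'$ are distinct basis vectors. At $q=\infty$, the vector $x\pm x'$ has squared norm $2$, while its image under $\pi$ has squared norm $4$. This contradicts shortness. $\square$

The theorem is now proved.

## 5. The range of parameters

This section checks that (P) loses no generality relative to [So25].

Condition (P) can always be met. If $\tau i\ne i$, then (1) gives $c_i+c_{\tau i}\ge0$, so both exponents can be taken nonnegative.

The standing assumption of [So25] is that the parameters satisfy strong stability: each map $a\mapsto av_{\lambda,\mu}$ sends $\dot{\mathrm B}^\imath$ to ıcanonical basis vectors or zero, and its kernel is spanned by a subset of $\dot{\mathrm B}^\imath$. This assumption contains Proposition 1, so Section 3 applies directly. It also forces (P), as follows.

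Take $\nu$ regular dominant, and let $z\in L(\sigma)=U^\imath v_\sigma$ be the invariant vector constructed in Lemma 5. Neither its construction nor (8) uses (P). By stability for $(0,\sigma)$, every ıcanonical basis vector of $L(\sigma)$ has the form $bv_\sigma$. By stability for $(0,0)$, the number $(z,bv_\sigma)=\varepsilon(b)$ is nonzero for only one $b$. So $z$ is orthogonal to all basis vectors except $v_\sigma$, and $\deg(z-v_\sigma)<0$.

Now let $\tau i\ne i$ and take $\chi=\sigma-\beta_i$ in (8). The left side is $\deg F_iv_\sigma=0$. Since $\alpha_{\tau i}$ occurs only once in $\beta_i$, formula (5) gives $a_{\tau i}(\chi)\le\deg z_\chi<0$. Hence $c_i+d_i>0$.

## References

[BS22] H. Bao and J. Song, *Symmetric subgroup schemes, Frobenius splittings, and quantum symmetric pairs*, arXiv:2212.13426.

[BS24] H. Bao and J. Song, *Coordinate rings on symmetric spaces*, arXiv:2402.08258.

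[BW18] H. Bao and W. Wang, *Canonical bases arising from quantum symmetric pairs*, Invent. Math. 213 (2018), 1099–1177.

[Ed92] B. Edixhoven, *Néron models and tame ramification*, Compositio Math. 81 (1992), 291–306.

[Ha21] T. Hayashi, *Half-integrality of line bundles on partial flag schemes of classical Lie groups*, arXiv:2104.13304.

[Ka91] M. Kashiwara, *On crystal bases of the $Q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.

[Ko14] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014), 395–469.

[Lu93] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[Lu09] G. Lusztig, *Study of a $\mathbb Z$-form of the coordinate ring of a reductive group*, J. Amer. Math. Soc. 22 (2009), 739–769.

[So25] J. Song, *Symmetric subgroup schemes*, arXiv:2512.01398.

[Wa1] H. Watanabe, *Stability of ıcanonical bases of irreducible finite type of real rank one*, Represent. Theory 27 (2023), 1–29.

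[Wa2] H. Watanabe, *Stability of ıcanonical bases of locally finite type*, Transform. Groups (2024), arXiv:2306.12199.

[Wa3] H. Watanabe, *Integrable modules over quantum symmetric pair coideal subalgebras*, J. Inst. Math. Jussieu 24 (2025), 2257–2282.
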